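# A short proof of the characterization of disjoint frequently hypercyclic pseudo-shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Menet and Puig characterized the disjoint frequently, upper frequently and reiteratively hypercyclic tuples of unilateral pseudo-shifts on $\ell^p$ and $c_0$. They did so both by conditions on the weights and by their Disjoint $\mathcal A$-Hypercyclicity Criterion. We give a short, self-contained proof that treats all these spaces and densities together and needs no partition regularity hypothesis. The main tool is a greedy packing lemma, which replaces the separation arguments used so far.

## 1. Introduction

Let $\mathcal A_\infty,\mathcal A_{uBd},\mathcal A_{ud},\mathcal A_{ld}$ be the families of subsets of $\mathbb N=\{1,2,\dots\}$ that are, respectively, infinite, of positive upper Banach density, of positive upper density, and of positive lower density. Throughout, $\mathcal A$ is one of these four families.

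Operators $T_1,\dots,T_N$ on a Banach space $X$ are *disjoint $\mathcal A$-hypercyclic* if there is $x\in X$ such that
$$\{n:(T_1^nx,\dots,T_N^nx)\in U\}\in\mathcal A$$
for every nonempty open $U\subset X^N$. The case $\mathcal A=\mathcal A_{ld}$ is disjoint frequent hypercyclicity.

### Known results

Martin, Menet and Puig [MMP, Theorems 2.1, 2.5, 2.6 and Corollary 2.8] proved Theorem 1 below under the extra hypothesis that $\mathcal A$ is "weakly partition regular" for the given pseudo-shifts (see Section 5). They treat $\ell^p$ and $c_0$ separately. They use a separation lemma [MMP, Lemma 2.2], proved by different constructions for the different families. On $\ell^p$ they also invoke the characterization of $\mathcal A$-hypercyclic weighted shifts due to Bayart and Ruzsa [BR] and to Bès, Menet, Peris and Puig [BMPP].

Bayart [B, Section 3.2] showed, through five further lemmas, that the extra hypothesis always holds for $\mathcal A_{ld}$ and $\mathcal A_{ud}$. For $\mathcal A_{uBd}$ he considers the weaker "almost partition regularity". His result simplifies the statement of the characterization and relies on [MMP] for its proof.

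Bayart, Grivaux, Matheron and Menet [BGMM, Lemma 2.2] give a short proof of the basic lower-density case of the separation lemma. We know of no proof of the characterization itself other than that of [MMP].

### What is new

Our contribution is a simpler proof of the whole theorem.

1. One greedy selection (Lemma 2) does all the separation, for all four families. It also yields the full separation lemma of [MMP] and Bayart's theorem, and extends the latter to $\mathcal A_{uBd}$.
2. We read the weight conditions as norm bounds on certain sequences. Coordinatewise domination then handles $\ell^p$ and $c_0$ together, and each direction of the characterization rests on one main inequality, (6) or (7).
3. No theorem on weighted shifts or difference sets is quoted. The fact needed from [BR, BMPP] has a short direct proof (Lemma 3).

We keep from [MMP] the use of return times to enlarged targets and, in essence, the building blocks $z_m$. Bayart [B, Lemma 3.8] uses greedy selection for one set and one injective map. The new point in Lemma 2 is a schedule that serves countably many sets at once. Lemma 3 keeps the averaging idea of [BR], but replaces their theorem on difference sets by an increasing-union argument familiar from Poincaré recurrence.

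## 2. Notation and statement

Write $[l]=\{1,\dots,l\}$. Let $X$ be the real or complex space $\ell^p(\mathbb N)$, $1\le p<\infty$, or $c_0(\mathbb N)$, and give $X^N$ the maximum norm. The letters $s,t$ always range over $[N]$.

Let $f_s:\mathbb N\to\mathbb N$ be strictly increasing with $f_s(1)>1$, and let $w_s$ be a bounded sequence of nonzero scalars. The pseudo-shift $T_s$ is defined by $(T_sx)_i=w_{s,f_s(i)}x_{f_s(i)}$. Thus
$$(T_s^nx)_i=W^s_{i,n}\,x_{f_s^n(i)},\qquad W^s_{i,n}=\prod_{\nu=1}^n w_{s,f_s^\nu(i)}.\tag{1}$$
Since $f_s(i)>i$, the integer $f_s^n(i)$ is strictly increasing in both $n$ and $i$, and it exceeds $n$. For $m>n$ we have $f_s^n(i)=f_s^m(j)$ exactly when $i=f_s^{m-n}(j)$, and in that case
$$W^s_{i,n}/W^s_{j,m}=1/W^s_{j,m-n}.\tag{2}$$

We let $T_s$ act on all scalar sequences and allow the norm to be infinite. Let $P_{>k}$ replace the first $k$ coordinates of a sequence by zero. Formula (1) gives the following principle.

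**Domination.** Suppose that $|u|\le\sum_r c_r|v_r|$ coordinatewise, where the sum is finite and $c_r\ge0$. Then $\|P_{>k}T_s^nu\|\le\sum_r c_r\|P_{>k}T_s^nv_r\|$ for all $k,n\ge0$. Also, $u\in X$ if every $v_r\in X$.

For $E\subset\mathbb N$, let $u^t_j(E)$ be the sequence with entry $1/W^t_{j,m}$ at position $f_t^m(j)$ for each $m\in E$, and zero elsewhere. On $\ell^p$, formula (1) gives
$$\|P_{>k}T_s^nu^t_j(E)\|^p=\sum_{\substack{m\in E,\ i>k\\ f_s^n(i)=f_t^m(j)}}\left|\frac{W^s_{i,n}}{W^t_{j,m}}\right|^p .\tag{3}$$
Here $i$ and $m$ determine each other. On $c_0$ the norm is the supremum of the moduli of the same quotients.

An *$l$-array* is a tuple $a=(a_1,\dots,a_N)\in X^N$ such that $a_{s,j}\ne0$ exactly when $j\le l$.

**Condition (W).** There are sets $A_l\in\mathcal A$ and positive numbers $\varepsilon_l\to0$ with the following properties.

- **(W1)** If $X=\ell^p$, then $\sum_{h\ge1}|W^s_{j,h}|^{-p}<\infty$ for all $s,j$. If $X=c_0$, then for all $s$ and $j\le l$ we have $|W^s_{j,m}|\to\infty$ as $m\to\infty$ in $A_l$, and
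$$\|P_{>k}T_s^nu^s_j(A_l)\|\le\min(\varepsilon_k,\varepsilon_l)\qquad(k\ge1,\ n\in A_k).$$
- **(W2)** $\|P_{>k}T_s^nu^t_j(A_l\setminus\{n\})\|\le\varepsilon_l$ whenever $s\ne t$, $j\le l$, $k\ge1$ and $n\in A_k$.
- **(W3)** $\|P_{>k}T_s^nu^t_j(A_l)\|\le\varepsilon_k$ whenever $s\ne t$, $j\le l<k$ and $n\in A_k$.
- **(W4)** For every $l$, every $l$-array $a$ and every $\eta>0$, there is $L\ge l$ such that
$$\left|\frac{W^s_{i,n}}{W^t_{j,n}}-\frac{a_{s,i}}{a_{t,j}}\right|\le\eta$$
whenever $n\in A_L$, $s\ne t$, $i\ge1$, $j\le l$ and $f_s^n(i)=f_t^n(j)$.

By (3), these are exactly conditions (1)–(4) of [MMP, Theorems 2.5 and 2.6]. On $\ell^p$, their $\varepsilon_l$ is our $\varepsilon_l^p$. Their (4a) and (4b) are the cases $i\le l$ and $i>l$ of (W4).

**Condition (C).** There are a dense sequence $(y^l)$ in $X^N$, pairwise disjoint sets $E_l\in\mathcal A$, vectors $z_m\in X$ for $m\in\bigcup_lE_l$, and positive numbers $\delta_l\to0$ with the following properties.

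- **(C1)** The series $\sum_{m\in E_l}z_m$ converge unconditionally, uniformly in $l$. That is, the supremum of $\|\sum_{m\in E}z_m\|$ over all $l$ and all finite $E\subset E_l\cap[M,\infty)$ tends to $0$ as $M\to\infty$.
- **(C2)** $\big\|T_s^n\sum_{m\in E_l\setminus\{n\}}z_m\big\|\le\delta_{\max(k,l)}$ for all $s,k,l$ and $n\in E_k$.
- **(C3)** $\|T_s^nz_n-y^l_s\|\le\delta_l$ for all $s,l$ and $n\in E_l$.

This is the Disjoint $\mathcal A$-Hypercyclicity Criterion of [MMP, Theorem 2.1]. There $z_m$ is written $S_my^l$ for $m\in E_l$, with arbitrary maps $S_m$; this makes no difference because the $E_l$ are disjoint. One may always replace $\delta_l$ by $\sup_{r\ge l}\delta_r$, and then (C2) is the conjunction of their conditions (2) and (3).

**Theorem 1.** *Let $T_1,\dots,T_N$ be pseudo-shifts on $X$ as above. Let $\mathcal A$ be $\mathcal A_{ld}$, $\mathcal A_{ud}$ or $\mathcal A_{uBd}$; if $X=c_0$, allow also $\mathcal A_\infty$. The following are equivalent:*

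*(a) $T_1,\dots,T_N$ are disjoint $\mathcal A$-hypercyclic;*

*(b) condition (W) holds;*

*(c) condition (C) holds.*

## 3. Two lemmas

**Lemma 2 (packing).** *For each $l\ge1$, let $B_l\in\mathcal A$ and $d_l\in\mathbb N$, and let $F_l(n)$, $n\in\mathbb N$, be nonempty sets with at most $d_l$ points each. Suppose that, for each $l$, every point lies in $F_l(n)$ for at most $d_l$ values of $n$. Then there are sets $E_l\subset B_l$ in $\mathcal A$ such that*
$$F_k(n)\cap F_l(m)=\varnothing\qquad\text{whenever }n\in E_k,\ m\in E_l,\ (k,n)\ne(l,m).$$

*Proof.* We build the sets $E_l$ in rounds $i=1,2,\dots$. In round $i$, go through the finitely many $l$ for which $2^ld_l$ divides $i$. For each such $l$, take the least $n\in B_l$ such that $F_l(n)$ misses all the sets selected so far. Put $n$ in $E_l$ and select $F_l(n)$.

At any moment of round $i$, the selected sets cover at most
$$\sum_{k\le i} d_k\Big\lfloor\frac{i}{2^kd_k}\Big\rfloor<i$$
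points. For a given $l$, these points rule out fewer than $d_li$ values of $n$. So the choice is always possible, and it falls among the first $d_li$ elements of $B_l$.

The $r$-th choice for $E_l$ is made in round $2^ld_lr$. It is therefore among the first $M_lr$ elements of $B_l$, where $M_l=2^ld_l^2$. The choices for $E_l$ are distinct because the sets $F_l(n)$ are nonempty. Hence
$$|E_l\cap[v]|\ge\frac{|B_l\cap[v]|}{M_l}-1\qquad(v\ge1).\tag{4}$$
This proves the lemma for $\mathcal A_\infty$, $\mathcal A_{ud}$ and $\mathcal A_{ld}$.

For $\mathcal A_{uBd}$, shrink each $B_l$ before starting. Choose $\beta>0$ and intervals $I_1,I_2,\dots$ of $\mathbb N$, each to the right of the previous one, with $|B_l\cap I_r|\ge\beta|I_r|$ and, for $r\ge2$, $|I_r|\ge r\max I_{r-1}$. These choices depend on $l$. Replace $B_l$ by $B_l\cap\bigcup_rI_r$. Then (4), with $v=\max I_r$, gives
$$|E_l\cap I_r|\ge(\beta/M_l-1/r)|I_r|-1,$$
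so $E_l\in\mathcal A_{uBd}$. ∎

The second lemma is needed only for the necessity of (W1) on $\ell^p$.

**Lemma 3 (summability).** *Let $A\in\mathcal A_{uBd}$, let $C\ge1$, and let $0\le\alpha_h\le C\alpha_{h+1}$ for $h\ge1$. If $\sum_{m\in A,\,m>n}\alpha_{m-n}\le1$ for every $n\in A$, then $\sum_h\alpha_h<\infty$.*

*Proof.* Take intervals $I_r$ with $|I_r|\to\infty$ and $|A\cap I_r|/|I_r|\to\beta>0$. For $S\subset\mathbb Z$, let $\mu(S)$ be the limit of $|S\cap I_r|/|I_r|$ along a fixed free ultrafilter. Then $\mu$ is a finitely additive, translation-invariant probability with $\mu(A)=\beta$.

Put $U_R=\bigcup_{i=0}^R(A-i)$. The sequence $\mu(U_R)$ is nondecreasing and bounded, so we can fix $R$ with $\mu(U_{R+h})\le\mu(U_R)+\beta/2$ for all $h\ge1$. Both $A$ and $U_R-h$ lie in $U_{R+h}$. Their intersection $G_h$ therefore satisfies
$$\mu(G_h)\ge\beta+\mu(U_R)-\mu(U_{R+h})\ge\beta/2 .$$

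If $n\in G_h$, then $n+h+i\in A$ for some $0\le i\le R$, and $\alpha_h\le C^R\alpha_{h+i}$. Thus, for $n\in A$ and $H\ge1$,
$$\sum_{h\le H}\alpha_h\mathbf 1_{G_h}(n)\le C^R\sum_{i=0}^R\sum_{h\ge1}\alpha_{h+i}\mathbf 1_A(n+h+i)\le C^R(R+1).$$
The left side vanishes for $n\notin A$. Integrating it against $\mu$ gives $\frac\beta2\sum_{h\le H}\alpha_h\le C^R(R+1)$ for every $H$. ∎

## 4. Proof of Theorem 1

Since $X^N$ has no isolated points, every tail of a dense sequence in $X^N$ is dense. Write $|a|_1=\sum_{s,j}|a_{s,j}|$. For any positive numbers $c_l\to\infty$,
$$\text{there is a dense sequence }(y^l)\text{ in }X^N\text{ with }y^l\text{ an }l\text{-array and }|y^l|_1\le c_l.\tag{5}$$
Indeed, take a dense sequence $(b^r)$ of finitely supported tuples. Choose $l_1<l_2<\cdots$ so that $b^r$ is supported in $[l_r]$ and $|b^r|_1<c_{l_r}$. Perturb $b^r$ by less than $1/r$ to obtain a suitable $y^{l_r}$. For the remaining $l$, take any sufficiently small $l$-array.

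### (a) implies (b)

Let $x$ be a disjoint $\mathcal A$-hypercyclic vector, and let $(y^l)$ be a dense sequence in which $y^l$ is an $l$-array. Choose $\lambda_l\ge1$ with $\lambda_l|y^l_{s,j}|\ge l+1$ for all $s$ and $j\le l$. Put
$$\varepsilon_l=1/l,\qquad A_l=\{n:\|T_s^nx-\lambda_ly^l_s\|<1/l\text{ for all }s\}\in\mathcal A .$$

For $m\in A_l$ and $j\le l$, formula (1) gives $|W^t_{j,m}x_{f_t^m(j)}|\ge l$. In other words, $|u^t_j(A_l)|\le|x|/l$ coordinatewise. By domination, and since $P_{>k}y^k_s=0$,
$$\|P_{>k}T_s^nu^t_j(A_l)\|\le\frac{\|P_{>k}T_s^nx\|}{l}\le\frac1{kl}\qquad(\text{all }s,t,\ \ j\le l,\ \ n\in A_k).\tag{6}$$
This proves (W2), (W3) and, on $c_0$, the inequality in (W1). The limit in (W1) on $c_0$ holds because $u^s_j(A_l)$ is dominated by $x\in c_0$.

On $\ell^p$, take $s=t$ and $k=l=j$ in (6). By (2) and (3), and since $f_s^{m-n}(j)>j$ for $m>n$,
$$\sum_{m\in A_j,\ m>n}|W^s_{j,m-n}|^{-p}\le1\qquad(n\in A_j).$$
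Here $A_j\in\mathcal A\subset\mathcal A_{uBd}$. Lemma 3, with $\alpha_h=|W^s_{j,h}|^{-p}$ and $C=\max(1,\|w_s\|_\infty^p)$, gives (W1).

For (W4), fix an $l$-array $a$ and $\eta>0$. The pairs $(a_{s,i},a_{t,j})$ with $i\ge1$ and $j\le l$ take finitely many values, all with nonzero second entry. So there is $\rho>0$ such that changing both entries of any such pair by less than $\rho$ keeps the second entry nonzero and changes the quotient by at most $\eta$.

Choose $L\ge l$ with $\|y^L-a\|+1/L<\rho$. For $n\in A_L$, the vectors $b_s=\lambda_L^{-1}T_s^nx$ satisfy $\|b_s-a_s\|<\rho$. If $j\le l$ and $f_s^n(i)=f_t^n(j)$, then (1) gives $W^s_{i,n}/W^t_{j,n}=b_{s,i}/b_{t,j}$. This is within $\eta$ of $a_{s,i}/a_{t,j}$, which proves (W4).

### (b) implies (c)

Replacing $\varepsilon_l$ by $\sup_{r\ge l}\varepsilon_r$, we may assume that $(\varepsilon_l)$ is nonincreasing. Put $\delta_l=\sqrt{\varepsilon_l}$, and take $(y^l)$ from (5) with $|y^l|_1\le1/\delta_l$. Let $L_l\ge l$ be given by (W4) for $a=y^l$ and $\eta=\varepsilon_l$. On $c_0$, put $H_l=l$. On $\ell^p$, use (W1) to choose an integer $H_l\ge l$ with
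$$\sum_{h>H_l}|W^s_{j,h}|^{-p}\le\varepsilon_l^p\qquad(\text{all }s,\ j\le l).$$

**The sets.** Put
$$B_l=A_{L_l},\qquad F_l(n)=\{n-H_l,\dots,n+H_l\}\cup\bigcup_sf_s^n([L_l]).$$
Each map $n\mapsto f_s^n(j)$ is injective, so Lemma 2 applies with $d_l=2H_l+1+NL_l$. It gives sets $E_l\subset A_{L_l}$ in $\mathcal A$. They are pairwise disjoint because $n\in F_l(n)$. We claim that
$$\|T_s^nu^t_j(E_l\setminus\{n\})\|\le\varepsilon_{\max(k,l)}\qquad(\text{all }s,t,\ \ j\le l,\ \ n\in E_k).\tag{7}$$

For $m\in E_l\setminus\{n\}$, the sets $F_l(m)$ and $F_k(n)$ are disjoint. Hence
$$f_t^m(j)\notin f_s^n([L_k])\qquad\text{and}\qquad|m-n|>H_k+H_l .$$
By the first fact, the sequence in (7) is unchanged by $P_{>L_k}$. We may therefore use (W), with $L_k,L_l$ in place of $k,l$, together with domination.

- If $s\ne t$, use (W2) when $L_k\le L_l$ and (W3) when $L_k>L_l$. The resulting bound is $\varepsilon_{\max(L_k,L_l)}\le\varepsilon_{\max(k,l)}$.
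- If $s=t$ and $X=c_0$, then (W1) gives the same bound.
- If $s=t$ and $X=\ell^p$, suppose that $f_s^n(i)=f_s^m(j)$ with $m\in E_l\setminus\{n\}$. Then $m>n$, since otherwise $j=f_s^{n-m}(i)>n-m>H_l\ge l$. By (2) and (3), the $p$-th power of the norm in (7) is at most $\sum_{h>H_k+H_l}|W^s_{j,h}|^{-p}\le\varepsilon_{\max(k,l)}^p$.

This proves (7).

**The vectors.** For $m\in E_l$, define $z_m$ with support $\bigcup_tf_t^m([l])$ as follows. For each point $q$ of this set, choose one pair $(t,j)$ with $j\le l$ and $q=f_t^m(j)$, and put
$$(z_m)_q=y^l_{t,j}/W^t_{j,m}.$$
The support of $z_m$ lies in $F_l(m)$, so the supports are pairwise disjoint. For every $E\subset E_l$ we have, coordinatewise,
$$\Big|\sum_{m\in E}z_m\Big|\le\sum_t\sum_{j\le l}|y^l_{t,j}|\,|u^t_j(E)|.\tag{8}$$

**Proof of (C1).** By (W1), $u^t_j(E_l)\in X$ for $j\le l$. By (8), the coordinatewise sum $x^l=\sum_{m\in E_l}z_m$ belongs to $X$. Any subsum over indices $m\ge M$ is a restriction of $x^l$ to coordinates beyond $M$. Its norm is thus at most $\|P_{>M}x^l\|$, which tends to $0$ as $M\to\infty$.

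Deleting finitely many elements from each $E_l$ preserves (7), (8) and membership in $\mathcal A$. We may therefore assume that $\|x^l\|\le1/l$. Then $\sup_l\|P_{>M}x^l\|\to0$, which gives (C1).

**Proof of (C2).** For $n\in E_k$, domination, (8) and (7) give
$$\Big\|T_s^n\sum_{m\in E_l\setminus\{n\}}z_m\Big\|\le|y^l|_1\,\varepsilon_{\max(k,l)}\le\frac{\delta_{\max(k,l)}^2}{\delta_l}\le\delta_{\max(k,l)} .$$

**Proof of (C3).** Fix $s$, $n\in E_l$ and $i\ge1$. If $f_s^n(i)$ is outside the support of $z_n$, then $i>l$, and the $i$-th coordinates of $T_s^nz_n$ and $y^l_s$ both vanish. Otherwise let $(t,j)$ be the pair chosen for $q=f_s^n(i)$. Then
$$|(T_s^nz_n-y^l_s)_i|=|y^l_{t,j}|\left|\frac{W^s_{i,n}}{W^t_{j,n}}-\frac{y^l_{s,i}}{y^l_{t,j}}\right|\le\varepsilon_l\,|y^l_{t,j}| .$$
For $t\ne s$ this holds by the choice of $L_l$. For $t=s$ we have $j=i$, and the left side is zero. Distinct $i$ give distinct pairs $(t,j)$, and the norm of $X$ is at most the $\ell^1$ norm. Hence $\|T_s^nz_n-y^l_s\|\le\varepsilon_l|y^l|_1\le\delta_l$.

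### (c) implies (a)

This is the usual summation argument, as in [BMPP, MMP]. It works for arbitrary bounded operators on any nonzero separable Banach space, so it proves the criterion in full generality.

Put $x^l=\sum_{m\in E_l}z_m$. The sets $E_l$ are disjoint, so $\min E_l\to\infty$, and (C1) gives $\|x^l\|\to0$. Since every tail of $(y^l)$ is dense, we can choose $l_1<l_2<\cdots$ such that $\|x^{l_r}\|$, $\delta_{l_r}$ and $\|y^{l_r}-y^r\|$ are all at most $2^{-r}$.

Let $x=\sum_rx^{l_r}$. For $n\in E_{l_q}$, conditions (C2) and (C3) give
$$\begin{aligned}\|T_s^nx-y^q_s\|&\le\|y^{l_q}_s-y^q_s\|+\|T_s^nz_n-y^{l_q}_s\|+\sum_r\Big\|T_s^n\sum_{m\in E_{l_r}\setminus\{n\}}z_m\Big\|\\&\le2\cdot2^{-q}+\sum_r2^{-\max(q,r)}=(q+3)2^{-q}.\end{aligned}$$
Every nonempty open $U\subset X^N$ contains, for some $q$, the closed ball of radius $(q+3)2^{-q}$ about $y^q$. The set of $n$ with $(T_1^nx,\dots,T_N^nx)\in U$ then contains $E_{l_q}$, and so belongs to $\mathcal A$. This completes the proof of Theorem 1. ∎

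## 5. The earlier separation results

The following statements were not used above. We record them to show that Lemma 2 contains the results it replaces.

**Corollary 4.** *Let $\mathcal A$ be any of the four families, and let $B_l\in\mathcal A$ for $l\ge1$.*

*(i) There are $E_l\subset B_l$ in $\mathcal A$ such that $f_s^n([k])\cap f_t^m([l])=\varnothing$ for all $s,t$ and all $n\in E_k$, $m\in E_l$ with $n\ne m$.*

*(ii) Given positive integers $Q$ and $K_1,K_2,\dots$, there are pairwise disjoint $E_l\subset B_l\cap[K_l,\infty)$ in $\mathcal A$ such that $|qn-q'm|>K_k+K_l$ for all $q,q'\in[Q]$ and all $n\in E_k$, $m\in E_l$ with $n\ne m$.*

*Proof.* For (i), apply Lemma 2 with $F_l(n)=\bigcup_sf_s^n([l])$ and $d_l=Nl$. For (ii), apply it to the sets $B_l\cap[K_l,\infty)$, with $F_l(n)=\bigcup_{q\in[Q]}\{qn-K_l,\dots,qn+K_l\}$ and $d_l=Q(2K_l+1)$. ∎

Part (i) says that $\mathcal A$ is always $(f_s)_{s=1}^N$-weakly partition regular in the sense of [MMP, Definition 2.4]. For $\mathcal A_{ld}$ and $\mathcal A_{ud}$ this is due to Bayart [B, Section 3.2]. Part (ii) is [MMP, Lemma 2.2].

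## References

Statement numbers refer to the arXiv versions.

[B] F. Bayart, *Disjoint frequent hypercyclicity of composition operators*, Adv. Math. 418 (2023), 108945; arXiv:2211.13048.

[BGMM] F. Bayart, S. Grivaux, É. Matheron and Q. Menet, *Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity*, arXiv:2409.07103.

[BMPP] J. Bès, Q. Menet, A. Peris and Y. Puig, *Recurrence properties of hypercyclic operators*, Math. Ann. 366 (2016), 545–572.

[BR] F. Bayart and I. Z. Ruzsa, *Difference sets and frequently hypercyclic weighted shifts*, Ergodic Theory Dynam. Systems 35 (2015), 691–709.

[MMP] Ö. Martin, Q. Menet and Y. Puig, *Disjoint frequently hypercyclic pseudo-shifts*, J. Funct. Anal. 283 (2022), 109474; arXiv:2106.01409.
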